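# Fully Dynamic Subgraph Counting in Sublinear Time: A Complete Classification

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine all patterns whose number of occurrences in a fully dynamic graph with $m$ edges can be maintained combinatorially in strongly sublinear time, and we find the optimal exponent for each of them. Assuming the combinatorial $k$-clique conjecture, these are the patterns that have at most five edges, have a vertex cover of size two, have a vertex incident to all but two edges, or consist of two disjoint triangles. Each has update time $m^{1-1/D\pm o(1)}$ for an explicit integer $D$. For example, $D=3$ for the 4-cycle, $D=4$ for the 5-cycle, and $D=\binom t2+2$ for $K_{2,t}$. All upper bounds are deterministic, hold in the worst case, and come from a single data structure.

Additionally, we obtain tight bounds for all patterns with at most five vertices. For the weighted sums from which the counts are assembled, we prove the lower bounds unconditionally for algorithms that only add and multiply weights.

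## 1 Introduction

The frequencies of small subgraphs are basic statistics of networks, and the same numbers describe the sizes of joins in databases. As such data changes continually, one wants to keep these numbers up to date without recomputing them. Formally, we fix a *pattern* $H$, that is, a graph without isolated vertices, and ask for a data structure on a graph $G$ with two operations:

- *Update*: add or remove one edge.
- *Query*: report $\mathbf c(G,H)$, the number of (not necessarily induced) subgraphs isomorphic to $H$.

Triangles can be counted in $O(\sqrt m)$ time per update, where $m$ is the current number of edges [9, 17]. Hanauer, Henzinger, and Hua [13] achieved $O(m^{2/3})$ for the paw, the 4-cycle, and the diamond, and proved a conditional lower bound of $m^{1/2-o(1)}$. They also showed that 4-cliques require essentially linear time combinatorially. They asked for the true complexity of the four-vertex patterns, and for that of patterns with five or more vertices. This paper answers both questions for combinatorial algorithms throughout the sublinear range.

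**Definition 1.** A pattern is *tame* if

- it has at most five edges, or
- it has a vertex cover of size at most two, or
- some vertex is incident to all but at most two of its edges, or
- it consists of two disjoint triangles.

The exponent of a tame pattern is read off from a few *shapes*. A *biclique* has two *poles* $u,v$ and $t\ge1$ *middle vertices* adjacent to both. A *book* has the edge $uv$ in addition. A *two-arm graph* has a *center* $w$ and two disjoint *outer edges* avoiding $w$, each with one or both ends adjacent to $w$. We write $r\in\{2,3,4\}$ for the number of such ends. In all three shapes, any number of *extra leaves* may be attached to the poles or the center. A *double star* is an edge with leaves at both ends.

**Table 1.** The value $D$ of each shape. Where rows overlap, they agree.

| Shape | No extra leaves | With extra leaves |
|---|---|---|
| star | $1$ | |
| double star | $2$ | |
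| book | $\max\{t,\binom t2\}+1$ | $\max\{t+1,\binom t2\}+1$ |
| biclique | $\binom t2+2$ (for $t\ge2$) | $\max\{2t,\binom t2+2\}$ |
| two-arm graph | $r$ | $r+1$ |
| 5-cycle | $4$ | |

A *quotient* of $H$ arises by partitioning $V(H)$ into independent sets, merging each set, and dropping parallel edges. For tame $H$, let $D(H)$ be the largest value of a shape that occurs as a component of a quotient of $H$. We use the following standard hypothesis, as does [13].

**Conjecture 2 (Combinatorial $k$-Clique).** For all $k\geq3$ and $\delta>0$, no combinatorial algorithm decides in $O(n^{k-\delta})$ time, with error probability at most $1/3$, whether an $n$-vertex graph has a $k$-clique.

**Theorem 3.** Let $H$ be a pattern and $\delta>0$.

1. If $H$ is tame, then $\mathbf c(G,H)$ can be maintained by a deterministic combinatorial algorithm with worst-case update time $\tilde O(m^{1-1/D(H)})$ and constant query time.
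2. If $H$ is tame and $D(H)>1$, then no combinatorial algorithm has update and query time $O(m^{1-1/D(H)-\delta})$, unless Conjecture 2 fails.
3. If $H$ is not tame, then no combinatorial algorithm has update and query time $O(m^{1-\delta})$, unless Conjecture 2 fails.

The lower bounds allow randomization, amortization, and polynomial preprocessing time.

We say that $H$ has *exponent* $T$ if an upper and a lower bound of this kind match at $m^T$.

**Theorem 4.** Every pattern with at most five vertices that is not tame has exponent $1$, except for $K_5$, which has exponent $3/2$.

**Table 2.** Exponents of all connected patterns with three to five vertices.

| Exponent | Three or four vertices | Five vertices |
|---|---|---|
| $0$ | stars | star |
| $1/2$ | triangle, length-3 path | |
| $2/3$ | paw, 4-cycle, diamond | the two other trees; the three graphs with a triangle and five edges |
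| $3/4$ | | 5-cycle, bow tie, $K_{1,1,3}$, 4-cycle with a leaf, diamond with a leaf on its chord |
| $4/5$ | | $K_{2,3}$ |
| $1$ | $K_4$ | the eight graphs not listed elsewhere |
| $3/2$ | | $K_5$ |

**Upper bounds.** We know of no earlier sublinear bound for the 5-cycle, the bow tie (two triangles sharing a vertex), or $K_{2,t}$ with $t\ge3$. For the bow tie query, the recent general method of Abo Khamis et al. [1] gives $O(m)$. The exponents below 1 that occur are exactly $1-1/D$ with $D\le6$ or $D\in\{\binom t2+1,\binom t2+2\}$ for some $t\ge4$. They are not monotone in the pattern: joining the poles of $K_{2,3}$ lowers the exponent from $4/5$ to $3/4$.

**Lower bounds.** Theorem 3 shows that the exponents of the algorithms in [13] are all optimal among combinatorial algorithms. This restriction cannot be dropped, since Assadi and Shah [3] count 4-cycles in $O(m^{0.657})$ time using fast matrix multiplication. As "combinatorial" is an informal notion, we also prove unconditional bounds in a formal model, for algorithms that only add and multiply edge weights (Theorem 16).

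**Technical contribution.** Heavy-light algorithms classify vertices by degree. Ours also classifies edges by age, on logarithmically many time scales. A partial result that depends only on old edges stays valid for a long time and may therefore be expensive. This reduces algorithm design to choosing an elimination order and a time scale for each step. We solve this optimization problem exactly for all shapes.

The lower bounds write the current time as a sequence of digits, each of which encodes one vertex of a clique. Edges that change at different rates depend on different digits. The term $\binom t2$ arises from $t$ distinct rates, the $i$-th of which hides $i-1$ further clique vertices. Finally, a structural lemma finds six edges that force linear time in every pattern that is not tame.

Section 2 contains the preliminaries, Section 3 the algorithms, and Section 4 the lower bounds. The remaining proofs are in the appendix.

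## 2 Preliminaries

### Basic Definitions

Patterns have constant size, and $\tilde O$ hides factors polylogarithmic in $m$. The graph $G$ is initially empty. We write $\tau$ for the vertex cover number and $\hom(F,G)$ for the number of homomorphisms from $F$ to $G$.

Suppose every edge $e=ab$ of a pattern $F$ has a *table* $R_e$ that assigns weights to finitely many pairs of values. The *pattern sum* is
$$\Sigma_F=\sum_{(x_a)_{a\in V(F)}}\ \prod_{e=ab\in E(F)}R_e(x_a,x_b).$$
An update adds a weight to one entry. If all tables are the adjacency matrix of $G$, then $\Sigma_F=\hom(F,G)$, and a deletion adds weight $-1$.

**Proposition 5 ([7, 18]).** Let $F_1,\dots,F_q$ be the quotients of $H$ up to isomorphism. There are nonzero rationals $a_i$ such that $\mathbf c(G,H)=\sum_i a_i\hom(F_i,G)$ for all $G$. Moreover, there are graphs $X_1,\dots,X_q$ for which the matrix $(\hom(F_i,X_j))_{i,j}$ is invertible.

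**Lemma 6.** Every component of a quotient of a tame pattern is a shape or a length-5 path.

*Proof.* Two triangles yield only triangles, the bow tie, and the diamond. Otherwise the component $F$ satisfies one of the first three conditions of Definition 1.

If $\tau(F)\le2$, then $F$ is a star, double star, biclique, or book. If $\tau(F)\geq3$ and a vertex misses at most two edges, then it misses two disjoint edges, so $F$ is a two-arm graph. In the remaining case $F$ has five edges and maximum degree two, so it is the 5-cycle or the length-5 path. ∎

### Further Related Work

**Static algorithms.** Curticapean, Dell, and Marx [7] showed that counting $H$ is as hard as counting homomorphisms from its hardest quotient. We use a dynamic version of their argument. Bringmann and Gorbachev [6] classified the colored patterns that can be listed in subquadratic time, which is the closest static counterpart to our result. Their lower bounds use clique embeddings, see also Fan, Koutris, and Zhao [11]. Splitting tables by degree and bounding joins by products of degrees follows Joglekar and Ré [16].

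**Dynamic algorithms.** Eppstein et al. [8, 9] bound the update time for three and four vertices in terms of the $h$-index. Their algorithms and those of [13] are evaluated in [12]. Join queries with constant update time were characterized by Berkholz, Keppeler, and Schweikardt [5]. For queries with aggregation, see Wang and Hu [21].

The idea of representing time by additional variables is due to Abo Khamis, Kara, Olteanu, and Suciu [2]. It gives the lower bounds $2/3$ for the 4-cycle, paw, and diamond queries and $3/4$ for the bow tie query, if submodular width is optimal for static evaluation [1]. These bounds concern self-join-free queries and rest on a different hypothesis from ours. Jin and Xu [15] derived tight dynamic bounds from Conjecture 2, and we borrow their way of outlasting polynomial preprocessing. Our time scales come from the logarithmic method [4, 19]. Old and new edges are also separated in [3].

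## 3 New Counting Algorithms

**Theorem 7.** The count $\mathbf c(G,H)$ can be maintained deterministically with constant query time and worst-case update time $\tilde O(m^T)$, where

1. $T=1-1/D(H)$ if $H$ is tame,
2. $T=1$ if $H\ne K_5$ has at most five vertices,
3. $T=3/2$ if $H=K_5$.

We first describe a data structure for arbitrary pattern sums and then analyze it for each shape.

### Profiles and Plans

A *profile* of $F$ assigns to every edge $e$ a *scale* $\lambda_e\in[0,1]$, and to each end $a$ of $e$ a number $d_e(a)\in[0,\lambda_e]$. Let $n_e(a)=\lambda_e-d_e(a)$. Edges of smaller scale are *younger*.

In a run of $M$ updates, a profile will describe a part of $R_e$ that has about $M^{\lambda_e}$ entries and stays unchanged for $M^{\lambda_e}$ updates. In this part, $a$ takes about $M^{n_e(a)}$ values, each in about $M^{d_e(a)}$ entries.

At scale $\lambda$, vertices can be *bought* one after another, using only edges of scale at least $\lambda$. Such an edge $e=ab$ sells $a$ for $n_e(a)$. Once $a$ has been bought, it also sells $b$ for $d_e(a)$. In particular, both ends together can be bought for $\lambda_e$. The *price* $\pi_\lambda(B)$ is the least total for which a superset of $B$ can be bought.

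Initially, every edge $e$ is a *factor* on its two ends, with scale $\lambda_e$. A *step* chooses a set $X$ of remaining vertices and a scale $\lambda$ of the profile. This scale must not exceed the scale of any factor that meets $X$. The *bag* $B$ of the step is the union of these factors. The step *eliminates* $X$ and replaces these factors by one factor on $B\setminus X$ of scale $\lambda$. Its *cost* is $\pi_\lambda(B)-\lambda$.

A *plan* is a sequence of steps that eliminates all vertices. Its cost is the maximum cost of a step.

### Maintaining the Data Structure

**Lemma 8.** Let $T\ge0$, and suppose every profile of $F$ has a plan of cost at most $T$. Starting from empty tables, $\Sigma_F$ can be maintained under fewer than $M=2^L$ updates in worst-case time $M^TL^{O(1)}$ per update. Weights are only added and multiplied.

*Proof.* **Blocks.** Update number $i$ arrives at time $i-1$ and must be processed by time $i$. An *epoch of level $j$* consists of $2^j$ consecutive integer times and starts at a multiple of $2^j$. If $i$ lies in the level-$j$ epoch starting at $i_0$, put $s_j(i)=i_0-2^j+1$. Then
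$$s_0(i)=i,\qquad s_L(i)\le0,\qquad s_j(i)-s_{j+1}(i)\in\{2^j,2^{j+1}\}.$$
For $0\le j<L$, *block $j$* of a table at time $i$ is the sum of its updates with numbers in $(s_{j+1}(i),s_j(i)]$. Thus each table is the sum of its blocks. Block $j$ has at most $2^{j+1}$ entries and is constant during a level-$j$ epoch. It is known $2^j$ time units before this epoch starts.

**Pieces.** Consider block $j$ of $R_e$, where $e=ab$. A value of $a$ or $b$ that occurs in $g$ entries of the block has *class* $\min\{j,\lfloor\log_2g\rfloor\}$. Split the block into *pieces* according to the classes of the two values of an entry. In a piece where $a$ has class $h$, it takes at most $2^{j+1-h}$ values, each in at most $2^{h+1}$ entries.

By distributivity, $\Sigma_F$ is the sum of $L^{O(1)}$ pattern sums, one for each choice of one piece per edge. A choice defines a profile by $\lambda_e=j/L$ and $d_e(a)=h/L$. For each choice we fix a cheapest plan, found by trying all of the constantly many plans.

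**Steps.** We store a table for every factor of the plan. For a step with bag $B$ and scale $\lambda$, follow a cheapest way of buying $B$. When $a$ is sold for $n_e(a)$, enumerate all its values in the piece of $e$. When $b$ is sold for $d_e(a)$, enumerate the partners of the current value of $a$ in that piece. Project the enumerated tuples to $B$ and remove duplicates. This yields a set $\Gamma$ of $O(M^{\pi_\lambda(B)})$ tuples.

For each tuple of $\Gamma$, multiply the corresponding entries of the replaced factors. Then sum out $X$. Using balanced search trees, the step takes $M^{\lambda+T}L^{O(1)}$ time.

This is ordinary variable elimination, except that every step inserts the indicator of its set $\Gamma$. An assignment whose pairs all lie in the chosen pieces projects into every such $\Gamma$. Hence the indicators do not change the sum, and the product of the final scalar factors is correct.

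**Scheduling.** A step of scale $j/L$ depends only on pieces of level at least $j$. Its table is therefore computed once per level-$j$ epoch.

Let $k=|V(F)|$. Call the construction of pieces stage $0$, and the $h$-th step of a plan stage $h\le k$. For the level-$j$ epoch starting at $i_0>0$, divide the interval $(i_0-2^j,i_0]$ into $k+1$ equal parts, and spread the work of stage $h$ evenly over part $h+1$. For $i_0=0$ all tables are empty.

Every input of this work has a stage $h'<h$, a level $j'\ge j$, and an epoch starting at some $i_0'\le i_0$. It is complete at time
$$i_0'-2^{j'}\Bigl(1-\frac{h'+1}{k+1}\Bigr)\le i_0-2^j\Bigl(1-\frac h{k+1}\Bigr),$$
which is when stage $h$ begins. Since $2^j=M^{j/L}$, each task uses $M^TL^{O(1)}$ time per update. At any moment, $L^{O(1)}$ tasks are running. ∎

### Plans for the Shapes

For a shape with value $D$, let $\eta=1/D$ and $T=1-\eta$. Let $\lambda_0$ be the smallest scale in the profile. We use four observations.

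**(O1)** At scale $\lambda_e$, the ends of $e$ are *free*, since their price cancels the term $-\lambda_e$ in the cost.

**(O2)** Every leaf can be eliminated at the scale of its edge with cost at most $0$. We always do this first. The edge remains available for buying.

**(O3)** For a distinguished vertex $v$, let
$$\mu=\min_{e\ni v}\lambda_e,\qquad N=\min_{e\ni v}n_e(v)\le\mu,\qquad\rho=1-N.$$
At every scale up to $\mu$, we can buy $v$ for $N$ and then each neighbor of $v$ for at most $\rho$.

**(O4)** Let $x$ have degree two, and let $f$ be its older edge. Call $x$ *cheap* if $d_f(x)\le T$. If its neighbors are still present, a cheap vertex can be eliminated at the scale of its younger edge with cost at most $T$. Otherwise $x$ is *rare*, and $f$ sells it for $n_f(x)<\eta$.

Now let $F$ be a biclique or a book. Number the middle vertices $x_1,\dots,x_t$ so that the scales $\alpha_i$ of the edges $ux_i$ are nondecreasing. Put $d_i=d_{ux_i}(u)$, so $ux_i$ sells $u$ for $\alpha_i-d_i$. Define $\mu,N,\rho$ for the pole $v$, and let $p$ be the number of indices with $\alpha_i\le\mu$.

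Call $k\le p$ *flat* if $d_i<(i-1)\eta$ for all $2\le i\le k$. Suppose $k\ge1$ is flat, and $v,x_{k+1},\dots,x_t$ have been eliminated at scales at least $\alpha_1$. Then we can eliminate $\{x_1,\dots,x_k\}$ at scale $\alpha_1$ with cost at most
$$d_2+\dots+d_k\le\tbinom k2\eta\le T,\tag{1}$$
and only $u$ remains. For $k=0$ this step is unnecessary.

**Lemma 9.** If $N\ge T$ and $p$ is not flat, then all vertices except $u$ can be eliminated with cost at most $T$.

*Proof.* Let $k$ be the largest flat index. Then $1\le k<p$ and $d_{k+1}\ge k\eta$. At scale $\alpha_{k+1}$, eliminate $x_{k+1},\dots,x_t$ one at a time, and then $v$. Each bag consists of $u$, $v$, and at most $k$ middle vertices. Buying $u$ from $ux_{k+1}$ and using $\rho\le\eta$ bounds the cost by
$$N+k\rho-d_{k+1}=1+(k-1)\rho-d_{k+1}\le T.$$
Continue with (1). ∎

**Lemma 10.** Every profile of a biclique has a plan of cost at most $T$.

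*Proof.* By symmetry, a youngest edge contains $u$, so $u$ is free at scale $\lambda_0$. In particular, $u$ can be eliminated last. If there are no extra leaves, then $p\ge1$ and $D=\binom t2+2\ge\max\{t+1,2t-1\}$. With extra leaves, also $D\ge2t$.

*Case 1: $N\ge T$.* By Lemma 9, assume that $p$ is flat. Let $p'=\max\{p,1\}$.

Suppose $d_j\ge(p'+1)\eta$ for some $j>p$. At scale $\mu$, eliminate $x_{p+1},\dots,x_t$ one at a time, and then $v$. Each bag has at most $p'$ middle vertices, so the cost is at most $(1-d_j)+N+p'\rho-\mu\le T$. Continue with (1).

Otherwise, eliminate $v$ at scale $\mu$. The bag is $\{v,x_1,\dots,x_t\}$, and the cost is at most $t\rho\le T$. Then eliminate all middle vertices together.

- If $p\ge1$, use scale $\alpha_1$. With $q=t-p$, the cost is at most
$$\sum_{i\ge2}d_i\le\Bigl(\tbinom p2+q(p+1)\Bigr)\eta=\Bigl(\tbinom t2+q-\tbinom q2\Bigr)\eta\le\Bigl(\tbinom t2+1\Bigr)\eta\le T.$$
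- If $p=0$, there are extra leaves. Use scale $\mu\geq T$. The cost is at most $\alpha_1-\mu+\sum_{i\ge2}d_i\le(2t-1)\eta\le T$.

*Case 2: $N<T$.* We try to eliminate the middle vertices one at a time. If this succeeds, we eliminate $\{u,v\}$ at scale $\lambda_0$ with cost at most $N$.

For $i\le p$, eliminating $x_i$ at scale $\alpha_i$ costs at most $N$. Cheap vertices are handled by (O4). This leaves the rare vertices $x_j$ with $j>p$. Each of them can be bought for $\eta$, and may be eliminated, at every scale up to $\mu$. There are two situations in which the cost is at most $T$.

- If $N\le T-\eta$, use scale $\lambda_0$. The cost is at most $N+\eta$.
- If $d_i\ge2\eta$ for some $i$, use scale $\min\{\alpha_i,\mu\}$. The price is at most $\alpha_i-d_i+N+\eta$. The cost is thus at most $N-\eta$ if $\alpha_i\le\mu$, and at most $1-\eta$ otherwise.

So we may assume that some $x_j$ is rare, that $\rho<2\eta$, and that all $d_i<2\eta$. Then we use a different plan. Eliminate $v$ at scale $\mu$, and then $\{u,x_1,\dots,x_t\}$ at scale $\lambda_0$. In both steps, $x_j$ is bought for at most $\eta$ and every other middle vertex for at most $2\eta$. The cost is at most $(2t-1)\eta$, which suffices if there are extra leaves.

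Without extra leaves, each of the two bags contains an edge whose scale is the scale of the step. This edge makes the pole and one middle vertex free, so the cost is at most $(2t-2)\eta\le T$. ∎

**Lemma 11.** Every profile of a book other than the triangle has a plan of cost at most $T$.

*Proof.* Here $D\ge3$, so $2\eta\le T$.

First assume $d_{uv}(u),d_{uv}(v)\le T$. If one of the edges at $x_i$ has scale at most $\lambda_{uv}$, eliminate $x_i$ at the scale of its younger edge, and buy the other pole from $uv$. Otherwise, use (O4) if $x_i$ is cheap, and scale $\lambda_{uv}$ if it is rare. Finally, eliminate $\{u,v\}$ at scale $\lambda_0$, where one pole is free. All costs are at most $T$.

By symmetry, we may now assume $d_{uv}(u)>T$. Then $u$ can be bought for $\eta$ at every scale up to $\mu$. In particular, it can be eliminated last.

*Case 1: $N\le T$.* For $i\le p$, eliminate $x_i$ at scale $\alpha_i$ with cost at most $N$. For $i>p$, either $x_i$ is cheap, or we eliminate it at scale $\mu$ with cost at most $N+2\eta-\mu\le2\eta$. Then $\{u,v\}$ at scale $\lambda_0$ costs at most $\max\{N,\eta\}$.

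*Case 2: $N>T$.* By Lemma 9, assume that $p$ is flat. At scale $\mu$, eliminate $x_{p+1},\dots,x_t$ one at a time, each with cost at most $\eta+\rho\le2\eta$. Then eliminate $v$ at the same scale, with cost at most $(p+1)\eta$.

This is at most $T$ unless $p=t$ and there are no extra leaves. In that case the youngest edge at $v$ lies in the bag and is free. The other $t$ vertices cost at most $t\eta\le T$. Continue with (1). ∎

The next two lemmas are proved in Appendix A.

**Lemma 12.** Every profile of a star, double star, triangle, two-arm graph, or 5-cycle has a plan of cost at most $1-1/D$.

**Lemma 13.** Every profile of a pattern $F\ne K_5$ with at most five vertices has a plan of cost at most $1$. Every profile of $K_5$ has a plan of cost at most $3/2$.

*Proof of Theorem 7.* By Proposition 5 and multiplicativity, it suffices to maintain $\hom(F,G)$ for all components $F$ of quotients of $H$. Lemmas 6 and 8–13 cover all of them except the length-5 path.

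The pattern sum of this path becomes that of the 5-cycle if both end vertices are replaced by one vertex with a single value, and the weights of merged entries are added. Whenever the path is a component of a quotient of $H$, merging its ends shows that the 5-cycle is one as well. Hence $D(H)\ge4$ in this case.

To replace $M$ by the current $m$, use global rebuilding [19]. A phase that starts with $m_0$ edges lasts $1+\lfloor m_0/4\rfloor$ updates. During the phase, a scan feeds the present edges into a fresh copy with $M=\Theta(m_0+1)$, a constant number per update. Every updated edge is brought up to date in that copy immediately. The copy takes over for the next phase. ∎

## 4 Lower Bounds

All our lower bounds use one reduction. It has $s$ *space variables* and a sequence of *digits* $z_1,z_2,\dots$. Each of these variables stands for one vertex of a clique.

**Definition 14.** An *$(s,D)$-schedule* for $F$ lets every vertex *hold* some space variables and some of $z_1,\dots,z_D$. It also gives every edge $e$ a *level* $\ell(e)\in\{0,\dots,D\}$. The edge $e$ *fixes* the digits $z_j$ with $j>\ell(e)$. It *sees* these digits and all variables held by its ends. We require:

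- **(S1)** At most $\ell(e)$ of the variables held by the ends of $e$ are not fixed by $e$.
- **(S2)** The holders of each space variable induce a nonempty connected subgraph. Each component induced by the holders of a digit is incident to an edge that fixes this digit.
- **(S3)** Each space variable is seen by a common edge with every other space variable, and with each of $z_1,\dots,z_D$.

A schedule for one component extends to the whole graph, with all other vertices holding nothing.

**Lemma 15.** Suppose a quotient $F$ of $H$ has an $(s,D)$-schedule with $s\ge1$. Under Conjecture 2, no combinatorial algorithm with polynomial preprocessing maintains $\mathbf c(G,H)$ in amortized update and query time $O(m^{s/D-\delta})$ for any $\delta>0$.

*Proof.* Suppose such an algorithm exists, where without loss of generality $\delta\le s/D$.

We first use it to maintain $\Sigma_F$ for 0/1 tables. For $S\subseteq E(F)$, let $G_S$ be the graph whose vertices are pairs of a vertex of $F$ and a value, and whose edges are the nonzero entries of the tables in $S$. Run the algorithm on all tensor products $G_S\times X_j$, with $X_j$ as in Proposition 5. Since
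$$\mathbf c(G_S\times X_j,H)=\sum_ia_i\hom(F_i,X_j)\hom(F_i,G_S),$$
we obtain every $\hom(F,G_S)$ by solving a fixed linear system.

Inclusion–exclusion over $S$ gives the number of homomorphisms that use an entry of every table. Projected back to $F$, such a homomorphism is surjective on edges and hence an automorphism. So this number is $|\mathrm{Aut}(F)|\,\Sigma_F$. The overhead is constant per operation.

Now let $R\ge D$ and $k=R+s$. Consider a $k$-partite instance of $k$-clique with $n$ vertices per part, and identify the parts with the space variables and $z_1,\dots,z_R$. Run through all $n^R$ values of the digits like a counter, with $z_1$ changing fastest.

The values of a vertex of $F$ are the assignments to the variables it holds. The table $R_e$ contains a pair of values if

- they agree with each other and with the current values of the digits fixed by $e$, and
- the variables seen by $e$ form a clique.

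By (S1), the table has at most $n^{\ell(e)}$ entries. It has to be replaced only once every $n^{\ell(e)}$ counter steps. Hence $m=O(n^D)$, and there are $O(n^R)$ updates in total.

Query $\Sigma_F$ whenever the current digits form a clique. By (S2), in a nonzero term all copies of a space variable agree, and all copies of a digit have its current value. By (S3), and since all edges fix the digits beyond $z_D$, we have $\Sigma_F>0$ exactly if the digits extend to a $k$-clique.

The preprocessing time is $n^{O(1)}$ with an exponent independent of $R$. For large $R$, the total time is therefore $O(n^{R+s-D\delta})$. The operations do not depend on the answers, so $O(\log n)$ repetitions control the error probability. This contradicts Conjecture 2. ∎

Schedules also give unconditional bounds. A *semiring algorithm* for $\Sigma_F$ receives the weights as indeterminates and may only add and multiply them and nonnegative constants. All its other computation is free. The algorithm of Lemma 8 is of this kind. The following theorem is proved in Appendix B.

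**Theorem 16.** If $F$ has an $(s,D)$-schedule with $s\ge1$, then every semiring algorithm needs $\Omega(M^{1+s/D})$ additions on some sequence of $O(M)$ updates and queries. This holds even if it knows the sequence in advance.

### Tame Patterns

**Lemma 17.** Every shape with value $D>1$ has a $(D-1,D)$-schedule.

*Proof.* Unless stated otherwise, vertices hold nothing and edges have level $D$.

**(a) One hub.** Suppose a vertex $w$ has degree greater than $s$ and has $s$ neighbors $y_1,\dots,y_s$ that are not leaves. Let $D=s+1$. The vertex $w$ holds all $s$ space variables, and $y_i$ holds $z_i$. All edges avoiding $w$ have level $0$. One edge at $w$ that avoids all $y_i$ has level $s$.

The edge $wy_i$ sees $z_i$ and the edge of level $s$ sees $z_D$, each together with all space variables. So (S1)–(S3) hold. This covers double stars, two-arm graphs, bicliques with $t=1$, and the values $t+1$ and $t+2$ for books.

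**(b) Books, $D=\binom t2+1$ with $t\ge3$.** Split the space variables into sets $C_1,\dots,C_t$ with $|C_i|=i-1$. The pole $v$ holds all of them, and $x_i$ holds $C_i$ and $z_i$. The edge $ux_i$ has level $i-1$.

This edge fixes $z_i$ and leaves only $C_i$ unfixed. Each edge $vx_i$ carries $D$ variables. A variable in $C_i$ is seen with $z_j$ by $vx_j$ if $j<i$, and by $ux_i$ if $j\ge i$.

**(c) Bicliques, $D=\binom t2+2$ with $t\ge2$.** Let $|C_i|=i-1$ for $i<t$ and $|C_t|=t$, which gives $D-1$ space variables. The pole $v$ holds all of them. For $i<t$, define $x_i$ and $ux_i$ as in (b). The vertex $x_t$ holds $C_t$, and $u$ holds $z_t,\dots,z_{D-1}$. The edge $vx_t$ has level $D-1$.

The digits of $u$ are fixed by every $ux_i$ with $i<t$. The edge $ux_t$ carries $t+(D-t)=D$ variables. A variable in $C_t$ is seen with $z_j$ by $vx_j$ if $j<t$, by $ux_t$ if $t\le j<D$, and by $vx_t$ if $j=D$. The other sets $C_i$ are handled as in (b).

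**(d) Bicliques with a leaf at $v$, $D=2t$ with $t\ge2$.** The pole $v$ holds a set $C$ of $2t-2$ space variables, and $x_t$ holds one further space variable $y$. The pole $u$ holds $z_1,\dots,z_{2t-1}$. For $i<t$, the vertex $x_i$ holds $z_{2i-1}$ and $z_{2i}$, and $ux_i$ has level $0$. One leaf edge at $v$ has level $2t-2$, and $vx_t$ has level $2t-1$.

Conditions (S1) and (S2) are immediate. The set $C$ is seen with $z_1,\dots,z_{2t-2}$ by the edges $vx_i$, and with the last two digits by the leaf edge. The variable $y$ is seen with $z_1,\dots,z_{2t-1}$ by $ux_t$, and with $z_{2t}$ and $C$ by $vx_t$.

**(e) The 5-cycle.** Take (d) with $t=2$ and split $v$ into two adjacent vertices that both hold $C$. The edge between them takes the role of the leaf edge. ∎

### Patterns That Are Not Tame

A *frame* in $H$ is a labeling $V(H)\to\{0,1,2,3\}$ together with six edges. Three of them have end labels $\{1,2\}$, $\{1,3\}$, and $\{2,3\}$. In addition, for each $i\in\{1,2,3\}$ there is an edge $e_i$ with end labels $(i,i)$ or $(i,0)$. If a subgraph or a quotient of $H$ has a frame, then so does $H$.

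**Lemma 18.** If $H$ has a frame, then some quotient of $H$ has a $(2,2)$-schedule.

*Proof.* For $i=1,2,3$, properly color the subgraph induced by label $i$ with as few colors as possible, and merge each color class. Any two classes are adjacent, so the vertices with label $i$ now form a clique.

Vertices with label 1 hold the first space variable, those with label 2 the second, and those with label 3 hold $z_1$. The images of $e_1$ and $e_2$ have level $1$, the image of $e_3$ has level $0$, and all other edges have level $2$. Then (S1) and (S2) hold. The first three edges of the frame, together with $e_1$ and $e_2$, give (S3). ∎

**Lemma 19.** Every pattern that is not tame has a frame.

*Proof.* We first find a subgraph $H_0$ with six edges, maximum degree at most three, and $\tau(H_0)\ge3$ that is not a pair of disjoint triangles.

Start with an edge-minimal subgraph satisfying $\tau\ge3$. It has at most six edges, since an edge-critical graph with cover number $\tau$ has at most $\binom{\tau+1}2$ edges [10]. Its maximum degree is at most three. Otherwise, delete an edge at a vertex of degree at least four. Any cover of size two of the rest contains this vertex, and so it also covers the deleted edge.

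Add edges of $H$, keeping the maximum degree at most three, until there are six. Suppose we get stuck with at most five. Then every unused edge is incident to a vertex of current degree three. Two such vertices would cover five chosen edges, contradicting $\tau\ge3$. So a single vertex is incident to all unused edges and misses at most two chosen ones. This would make $H$ tame.

If the six edges form two disjoint triangles, then $H$ has a further edge. Exchanging any triangle edge for it gives the required $H_0$. We now find a frame in $H_0$.

*$H_0$ has a triangle $abc$.* Each of $a,b,c$ lies on at most one of the other three edges. These edges do not form a triangle, as it would be disjoint from $abc$. There are two possibilities.

- They form a star forest. Choose the centers outside $\{a,b,c\}$ and label them $0$. Label $a,b,c$ with $1,2,3$, and extend this so that the three leaves have distinct nonzero labels.
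- They form a path $p_1p_2p_3p_4$. Its inner vertices are outside the triangle. Choose the names so that $p_1\notin\{b,c\}$ and $p_4\notin\{a,c\}$. Label $a,p_1$ with $1$, then $b,p_4$ with $2$, then $p_2,p_3$ with $3$, and $c$ with $0$.

*The shortest cycle has length six or five.* Label a 6-cycle $1,1,2,2,3,3$. Label a 5-cycle $1,2,2,3,3$, starting at the vertex that lies on the sixth edge if there is one. Give the ends of the sixth edge the labels $1$ and $0$.

*The shortest cycle has length four.* Each cycle vertex lies on at most one of the two other edges. These are not attached at opposite vertices, since $\tau(H_0)\ge3$. So we can name the cycle $abcd$ such that the first edge avoids $b,c,d$ and the second avoids $a,c,d$. Label the cycle $1,2,3,3$ and the two edges $(1,0)$ and $(2,0)$. A common end of the two edges, if any, gets label $0$.

*$H_0$ is a forest.* If one tree has two leaves at distance at least three, merge them. The result has six edges, one cycle, and maximum degree at most three, so one of the cases above applies. Those cases use $\tau\ge3$ only to exclude a 4-cycle with edges attached at opposite vertices. Here the two vertices would differ from the merged one, which has degree two, and they would cover $H_0$.

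Otherwise $H_0$ consists of at least three stars, each with at most three edges. Their sizes are $(2,2,2)$ or refine $(3,2,1)$. The 6-cycle decomposes into stars of sizes $2,2,2$, and $K_4$ into stars of sizes $3,2,1$. So one of them is a quotient of $H_0$. Both have a frame, in the case of $K_4$ with labels $0,1,2,3$. ∎

*Proof of Theorems 3 and 4.* The upper bounds are Theorem 7. Lemmas 15 and 17 give the lower bounds for tame patterns. Lemmas 15, 18, and 19 give the bound $m^{1-o(1)}$ for all others.

For $K_5$ there is a $(3,2)$-schedule. Three vertices hold one space variable each. The other two hold $z_1$ and $z_2$ and are joined by an edge of level $0$. All other edges have level $2$. ∎

By Lemmas 8 and 17 and Theorem 16, the exponent $1-1/D$ for the pattern sum of each shape is also unconditionally optimal among semiring algorithms. The argument of [13] for induced subgraphs now extends to five vertices.

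**Corollary 20.** For every connected five-vertex pattern, maintaining the number of induced copies has exponent $3/2$.

*Proof.* By inclusion–exclusion over the non-edges, this number is a linear combination of counts of five-vertex patterns in which $K_5$ has a nonzero coefficient. All other terms can be maintained in $\tilde O(m)$ time, so the problem has the same exponent as $K_5$. ∎

## 5 Conclusion

Under Conjecture 2, we have identified all patterns that combinatorial algorithms can count in strongly sublinear update time, together with their exponents. We have also determined the exponents of all patterns with at most five vertices.

Three questions remain open. For larger patterns that are not tame, Lemmas 8 and 15 give upper and lower bounds, but we do not know whether they always match. Our classification concerns uncolored subgraph counts, and its analogue for arbitrary pattern sums involves further shapes. Finally, our lower bounds do not apply to algorithms that use fast matrix multiplication, and it would be interesting to know how much it helps for each shape.

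## A Omitted Proofs from Section 3

### Proof of Lemma 12

**Stars.** After the leaves are eliminated, the center is free at scale $\lambda_0$.

**Double stars.** Let $uv$ be the central edge, and let a youngest edge contain $u$. If $d_{uv}(u)\le1/2$, eliminate $\{u,v\}$ at scale $\lambda_0$. Otherwise $n_{uv}(u)<1/2$. Eliminate $v$ at scale $\mu$ with cost at most $N+1/2-\mu\le1/2$, and then $u$ at scale $\lambda_0$.

**The triangle.** If the vertex opposite a youngest edge is cheap, eliminate it first, and the rest is free. If it is rare, eliminate all three vertices at scale $\lambda_0$.

**Two-arm graphs.** The only one with $D=2$ is the length-4 path, which is a biclique. So assume $D\ge3$ and hence $2\eta\le T$. Define $\mu,N,\rho$ for the center $w$. An *arm* is an outer edge together with its edges to $w$. Eliminating an arm means eliminating the remaining ends of its outer edge.

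*Case 1: $N>T$.* Let $\sigma_1\le\sigma_2$ be the scales of the outer edges.

If $\sigma_2\ge2\eta$, let $\lambda=\min\{\sigma_2,\mu\}\ge2\eta$. At scale $\lambda$, a bag contained in $w$ and two of its neighbors costs at most $N+2\rho-\lambda\le T$. Eliminate the second arm and then $w$ at this scale. Then eliminate the first arm at scale $\min\{\sigma_1,\lambda\}$, where it is either free or covered by the same bound.

If $\sigma_2<2\eta$, eliminate $w$ at scale $\mu$. This costs at most $r\rho$. Without extra leaves, an edge of scale $\mu$ lies in the bag, and the cost is at most $(r-1)\rho$. Either way it is at most $T$. Eliminate the rest at scale $\sigma_1$, with cost at most $\sigma_2<2\eta$.

*Case 2: $N\le T$.* We eliminate the arms separately, and then $w$ at scale $\lambda_0$ with cost at most $N$. Consider an arm with outer edge $ab$ of scale $\sigma$.

Suppose $wa$ is a youngest edge of the arm. If $b$ is a leaf, it is already eliminated. If $b$ has degree two and is cheap, eliminate it by (O4). In both cases $a$ is then free at scale $\lambda_{wa}$. If $b$ is rare, eliminate $\{a,b\}$ at scale $\lambda_{wa}$ with cost at most $\eta$.

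Suppose instead that $ab$ is youngest in the arm. If $\sigma\le\mu$, or if $n_e(w)\le T$ for an edge $e\ni w$ of the arm, then $w$ can be bought for $T$ at scale $\sigma$. We eliminate the arm at this scale. Otherwise $\mu<\sigma$, and $d_e(w)<\eta$ for each such edge. Eliminating the arm at scale $\mu$ then costs at most $N+2\eta-\mu\le T$.

**The 5-cycle.** Here $\eta=1/4$. Let $uu'$ be a youngest edge, and let $u,a,c,b,u'$ be the remaining path. By symmetry, $\lambda_{ac}\le\lambda_{cb}$. Define $N$ for the vertex $c$, and put
$$d=d_{ua}(u),\qquad g=\min\{d,\,n_{ua}(a),\,n_{ac}(a)\},$$
$$d'=d_{u'b}(u'),\qquad g'=\min\{d',\,n_{u'b}(b),\,n_{cb}(b)\}.$$
At scale $\lambda_0$, the vertices $u,u'$ are free, and $a$ and $b$ can be bought for $g$ and $g'$. If $g\ge1/4$, then $a$ is cheap, and likewise for $g'$ and $b$.

Suppose $N\le1/2$, or $N\le3/4$ and both $a$ and $b$ are cheap. Eliminate $a$ and $b$ separately, a rare one at scale $\lambda_0$ with cost at most $N+1/4$. Then eliminate $\{u,u',c\}$ at scale $\lambda_0$ with cost at most $N$.

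From now on, $N>1/2$, so $c$ is cheap. Moreover, $N>3/4$ or one of $a,b$ is rare.

*Case 1: $g\le1/2$ and $g'<1/4$.* Eliminate $c$, and then all remaining vertices at scale $\lambda_0$.

*Case 2: $g>1/2$ and $g'\le3/4$.* Eliminate the cheap vertex $a$. Then eliminate $c$, with bag $\{u,c,b\}$, at scale $\min\{\lambda_{ua},\lambda_{ac}\}$. The vertex $u$ can be bought for less than $\lambda_{ua}-1/2$.

If the scale is $\lambda_{ua}$, buying $u$ and the edge $cb$ gives cost less than $1/2$. Otherwise $c$ is free, and $u$ is bought for less than $1/2$. Also $b$ is bought for less than $1/4$, because $b$ is rare or $N>3/4$. Finish at scale $\lambda_0$ with cost at most $g'$.

*Case 3: neither of the above.* Then $g'\ge1/4$. Eliminate the cheap vertex $b$. Then eliminate $c$, with bag $\{a,c,u'\}$, at scale $\min\{\lambda_{ac},\lambda_{u'b}\}$. The price is at most $\lambda_{ac}+\lambda_{u'b}-d'$, so the cost is at most $1-d'\le3/4$.

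If $g\le3/4$, finish at scale $\lambda_0$. Otherwise $g,g'>3/4$. Eliminate $a$, with bag $\{u,a,u'\}$, at scale $\min\{\lambda_{ua},\lambda_{ac},\lambda_{u'b}\}>3/4$. The price is at most $\lambda_{ua}+(1-d')<5/4$, so the cost is less than $1/2$. The remaining vertices $u,u'$ are free. ∎

### Proof of Lemma 13

Let $uv$ be a youngest edge. If $F-u-v$ is a forest, eliminate its vertices leaf by leaf at scale $\lambda_0$, and then $\{u,v\}$. Apart from $u$ and $v$, each bag contains at most one vertex or the two ends of one edge. The cost is at most $1$.

Otherwise $F-u-v$ is a triangle $xyz$. Let $xy$ be its youngest edge. Suppose $F\ne K_5$. It suffices to eliminate one triangle vertex with cost at most $1$, since the remaining four vertices cost at most $1$ at scale $\lambda_0$.

If $z$ has no neighbor in $\{u,v\}$, eliminate it at scale $\lambda_{xy}$. Otherwise choose a triangle vertex $q$ that is not adjacent to both $u$ and $v$, taking $q=z$ if possible. By symmetry, $q$ is not adjacent to $v$. By the choice of $q$, the edge $uz$ exists.

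Let $e$ be a youngest edge within $\{u,x,y,z\}$. We may assume that $e=xy$ or $u\in e$. In both cases the other two of these four vertices are adjacent. So eliminating $q$ at scale $\lambda_e$ costs at most $1$.

For $K_5$, eliminate everything at scale $\lambda_0$. It remains to buy $xyz$ for $3/2$. If $d_e(a)\le1/2$ for some triangle edge $e=ab$, buy the other triangle edge at $a$, and then $b$. Otherwise each of the three vertices is sold for less than $1/2$. ∎

## B Omitted Proofs from Section 4

### Proof of Theorem 16

We use Schnorr's theorem [20], see also [14] for the model. Suppose that in a polynomial with positive coefficients, no monomial divides the product of two monomials unless it is one of them. Then every circuit with additions, multiplications, and nonnegative constants that computes it has at least as many additions as the polynomial has monomials, minus one.

Let $k=D+s$. Give every edge of the complete $k$-partite graph with parts of size $n$ its own indeterminate. Let $P$ be the sum, over all $k$-cliques, of the product of the indeterminates of their edges. The union of two $k$-cliques contains no third one. So $P$ requires at least $n^k-1$ additions.

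Run the construction from Lemma 15 on this graph with $R=D$, directly on the tables and with the following changes. Assign every pair of variables that includes a space variable to one edge of $F$ that sees both. Never delete an entry. When a table is renewed in counter step $i$, add to each of its new entries the product of the indeterminates of the pairs assigned to it, multiplied by $\theta^i$ for a further indeterminate $\theta$. Query in every counter step. This gives $O(M)$ operations, where $M=n^D$.

The additions and multiplications of the algorithm form a circuit. Replace the value of every gate by its leading coefficient in $\theta$. As there is no cancellation, a product gate remains a product gate. A sum gate remains a sum gate or copies one input. The number of additions does not increase.

The leading coefficient of an answer consists of the terms that use the latest renewal of every table. Such terms exist because the graph is complete. They correspond to all choices of the space variables, for the current digits.

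Multiply each answer by the indeterminates of the pairs of current digits, and add up the $n^D$ results. This computes $P$ with fewer than $n^D$ further additions. Hence the algorithm performs at least $n^{D+s}-n^D=\Omega(M^{1+s/D})$ additions. ∎
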